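\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ep}{\varepsilon}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cS}{\mathcal S}

\title{On profinite groups in which word values have finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a multilinear commutator word and $G$ a profinite group in which all $w$-values have finite order. We prove, with no covering hypothesis, that the abstract subgroup generated by the $w$-values is locally finite. We also prove that its closure $w(G)$ has finite exponent if and only if each Sylow subgroup of $G$ has a finite series whose factors are abelian or of finite exponent. This reduces the question whether $w(G)$ is always locally finite to pro-$p$ groups, where it remains open. The main tool is the theorem that a profinite group satisfying a coset identity has a finite normal series with pronilpotent or semisimple factors.
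\end{abstract}
\maketitle

\section{Introduction}

A multilinear commutator word is a word built from distinct variables by repeatedly taking commutators. Examples are the lower central words $\gamma_k=[x_1,\dots,x_k]$ and the derived words $\delta_k$, where $\delta_0=x_1$ and $\delta_{k+1}$ is the commutator of two copies of $\delta_k$ in disjoint variables. For a word $w$ and a profinite group $G$, we write $w(G)$ for the closed subgroup generated by the $w$-values. Subgroups of profinite groups are closed unless they are called abstract.

Wilson \cite{Wi} and Zelmanov \cite{Z1} proved that periodic profinite groups are locally finite. Detomi, Morigi and Shumyatsky obtained the following verbal form of this result \cite[Theorem 1]{DMS}.
\medskip

{\it If $w$ is a multilinear commutator word and the $w$-values of a profinite group $G$ are covered by countably many periodic subgroups, then $w(G)$ is locally finite.}
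\medskip

They asked whether it is enough that the $w$-values have finite order, and showed that it is when $G$ is virtually soluble. Later they treated coverings by countably many cosets \cite{DMS2}. Khukhro and Shumyatsky \cite{KS} proved that $w(G)$ is locally finite if all pronilpotent subgroups generated by $w$-values are periodic. In a recent preprint, Peng and Yang \cite{PY} prove that every periodic profinite group has finite exponent.

Our first result assumes nothing but the finiteness of the orders of the $w$-values.

\begin{theorem}\label{A}
Let $w$ be a multilinear commutator word and $G$ a profinite group in which all $w$-values have finite order. Then the abstract subgroup generated by the $w$-values is locally finite, and only finitely many primes divide the order of $w(G)$.
\end{theorem}

Let $\cS$ be the class of profinite groups having a finite subnormal series in which every factor is abelian or has finite exponent.

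\begin{theorem}\label{B}
Let $w$ be a multilinear commutator word and $G$ a profinite group. Then $w(G)$ has finite exponent if and only if all $w$-values have finite order and every Sylow subgroup of $G$ belongs to $\cS$.
\end{theorem}

Neither theorem depends on \cite{PY}. With the help of that paper we get the following.

\begin{cor}\label{C}
Let $w$ be a multilinear commutator word and $G$ a profinite group in which all $w$-values have finite order. Then $w(G)$ is locally finite and has finite exponent in each of these cases:
\begin{enumerate}
\item $w(P)$ is periodic for every Sylow subgroup $P$ of $G$;
\item for every Sylow subgroup $P$, the $w$-values of $P$ are covered by countably many cosets of subgroups of $P$, each of which is periodic or soluble;
\item $G$ is finitely generated and $w=\gamma_k$.
\end{enumerate}
\end{cor}

Case (1) contains the theorem of \cite{KS}, and case (2) contains the covering theorem displayed above. Case (3) was obtained in \cite{S3} under additional assumptions.

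We do not prove that the closed subgroup $w(G)$ is locally finite in general. By case (1), that statement is now equivalent to its special case for pro-$p$ groups. What remains includes the question whether a law $[x,y]^{p^a}=1$ bounds the exponent of the derived subgroup of a finite $p$-group.

Applied to a profinite completion, Theorem \ref{A} gives the next corollary at once.

\begin{cor}\label{D}
If $w$ is a multilinear commutator word and an abstract residually finite group satisfies the law $w^n=1$, then its $w$-values generate a locally finite subgroup.
\end{cor}

For $w=[x,y]$ this is Problem 17.126 of \cite{Kour}. Shumyatsky proved the corollary for prime powers $n$ \cite{S1,S2}.

A profinite group $G$ satisfies a \emph{coset identity} if $u(a_1H,\dots,a_dH)=1$ for some nontrivial word $u$, some open normal subgroup $H$ and some $a_i\in G$. We call a Cartesian product of nonabelian finite simple groups \emph{semisimple}. The results above rest on the following theorem, in which the word is arbitrary.

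\begin{theorem}\label{E}
A profinite group satisfying a coset identity has a finite normal series in which every factor is pronilpotent or semisimple.
\end{theorem}

Wilson \cite{Wi} obtained such a series for periodic groups. Fumagalli, Leinen and Puglisi bounded the nonsoluble length of a finite group in terms of its shortest law \cite{FLP}, and their preprint \cite{FLP2} states a similar bound for the Fitting height. Those two bounds would suffice in place of Theorem \ref{E} for Corollary \ref{D}, so we claim no priority for that corollary. They do not suffice for Theorems \ref{A} and \ref{B}, where the orders are not bounded and one has only a coset identity. Our proof does not use them. The idea of following a point along the prefixes of a word, by induction on the length, comes from Ab\'ert \cite{Ab}.

Section 2 contains the work on finite groups, and Section 3 the proofs of the main results. We end with two examples. The first shows that multilinearity cannot be dropped from Theorem \ref{A}. The second disproves both conjectures of \cite{DMS} on coverings by subgroups of given exponent or rank. The classification of finite simple groups is used through the results we quote.

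\section{Word maps in finite groups}

In this section the groups $G$, $H$ and their sections are finite, and all actions are on the right. For a soluble group $H$ put $H^{[0]}=H$, and let $H^{[i+1]}$ be the nilpotent residual of $H^{[i]}$. The Fitting height $h(H)$ is the least $i$ with $H^{[i]}=1$. We shall use Zassenhaus's theorem that a soluble linear group of degree $n$ has $n$-bounded derived length. The first two lemmas are standard reductions of Hall--Higman type.

\begin{lemma}\label{layer}
Let $H$ be a soluble normal subgroup of $G$ with $h(H)=h\ge2$. There are a prime $p$ and normal subgroups $1\ne A\le K\le H^{[h-2]}$ of $G$ such that $A$ is a $p$-group, $K=O^p(K)$, and $K$ acts nontrivially on every composition factor of the $G$-module $A/\Phi(A)$.
\end{lemma}

\begin{proof}
Put $N=H^{[h-2]}$. Let $A$ be a nontrivial Sylow $p$-subgroup of the nilpotent group $H^{[h-1]}$, and let $K=O^p(N)$. Then $A\le K$ and $[A,N]=A$. As $H^{[h-1]}$ centralizes $M=A/\Phi(A)$, the group $K$ acts on $M$ as a $p'$-group. Hence $M=[M,K]\times C_M(K)$. The second factor equals its commutator with $N$, and $N$ acts on it as a $p$-group, so it is trivial. The lemma follows by coprime action.
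\end{proof}

\begin{lemma}\label{minimal}
Let $K=O^p(K)$ be normal in $G$, and let $E$ be a normal $p$-subgroup of $G$ minimal subject to $[E,K]\ne1$. Put $Z=C_E(K)$. Then $[E,K]=E$, and $E/Z$ is a chief factor of $G$. If $E$ is abelian, it is elementary abelian. If $E$ is nonabelian and $E\le K$, then $Z=Z(E)$, the group $E'$ has exponent $p$, and $E$ has exponent dividing $p^2$.
\end{lemma}

\begin{proof}
Every normal subgroup of $G$ properly contained in $E$ lies in $Z$, so $E/Z$ is a chief factor. If $[E,K]\le Z$, then $K$ acts on $E$ as a $p$-group, hence trivially. Thus $[E,K]=E$, and every $K$-equivariant homomorphism $E\to Z$ is trivial. If $E$ is abelian, apply this to $e\mapsto e^p$. In the other case $Z\le Z(E)<E$, so $Z=Z(E)$ and $E'$ has exponent $p$. Now apply the same remark to $e\mapsto e^{p^2}$.
\end{proof}

\begin{lemma}\label{rank}
Let $M$ be a finite soluble irreducible subgroup of $GL(W)$, over an algebraically closed field. If $M$ is generated by elements $m$ with $\operatorname{rank}(m-1)\le n$, where $n\ge1$, then $\dim W\le4n$.
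\end{lemma}

\begin{proof}
If $M$ is imprimitive, choose a system of blocks which it permutes primitively. A nontrivial element of a soluble primitive permutation group moves at least half of the points. So some generator $m$ moves at least half of the blocks, and $\operatorname{rank}(m-1)\ge\frac14\dim W$.

Let $M$ be primitive and $\dim W>1$. Its abelian normal subgroups are scalar. If $A/Z(M)$ is a chief factor of $M$, then $A$ has class two and $Z(A)=Z(M)$. Choose a generator $m$ and $a_0\in A$ with $a=[m,a_0]\ne1$. Then $\operatorname{rank}(a-1)\le2n$. Either $a$ is scalar, or it is conjugate to $\zeta a$ for a scalar $\zeta\ne1$. In both cases $\operatorname{rank}(a-1)\ge\frac12\dim W$.
\end{proof}

\begin{lemma}\label{warning}
Suppose that at most $a$ bilinear forms and at most $a$ linear maps are given on a finite $\FF_p$-space, and that each map has rank at least $m+2am^2+a$. Then there is a subspace on which all the forms vanish and each map has rank at least $m$.
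\end{lemma}

\begin{proof}
Warning's theorem \cite{Wa} says that if polynomials over $\FF_p$ with degree sum $D$ have a common zero, then the proportion of common zeros is at least $p^{-D}$. Hence the proportion of $m$-tuples of vectors on whose span all the forms vanish is at least $p^{-2am^2}$. The proportion of tuples which become linearly dependent under one of the maps is less than $ap^{-2am^2-a}<p^{-2am^2}$.
\end{proof}

Suppose that an abelian $p$-group $C$ acts on a vector space over an algebraically closed field of characteristic different from $p$. The \emph{weights} of a vector $y$ are the characters $\nu$ of $C$ for which the $\nu$-component of $y$ is nonzero. The next proof uses the familiar cube argument of additive combinatorics.

\begin{lemma}\label{cube}
Given $\ep>0$ and $k\ge1$, there is an integer $\kappa$, independent of $p$, with the following property. Let $C$ be as above, of exponent dividing $p^2$. Let $\varphi_0,\dots,\varphi_r\colon B\to C$ be homomorphisms from a $p$-group $B$, where $1\le r\le k$, and put $c_i(b)=\varphi_0(b)\varphi_i(b)^{-1}$. Suppose that vectors $y_0,\dots,y_r$ satisfy $\sum_i y_i\varphi_i(b)=0$ for at least $\ep|B|$ elements $b$. Then $B$ has subgroups $B_1,\dots,B_r$ of index at most $\kappa$ such that every weight of $y_0$ is trivial on some $c_i(B_i)$.
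\end{lemma}

\begin{proof}
Put $R(b)=\sum_i y_i\varphi_i(b)$, and let $D_0$ be the set of zeros of $R$. Choose $b_1,\dots,b_r\in B$ independently and uniformly, and put $D_i=D_{i-1}\cap D_{i-1}b_i^{-1}$. The mean over $b_i$ of the density of $D_i$ is the square of the density of $D_{i-1}$. By convexity, $D_r\ne\emptyset$ with probability at least $\delta=\ep^{2^k}$. For $b\in D_r$ we have
\begin{align*}
0&=\sum_{e\in\{0,1\}^r}(-1)^{r-\sum e_i}R(bb_r^{e_r}\cdots b_1^{e_1})\prod_{i=1}^r\varphi_i(b_i)^{-e_i}\\
&=\sum_{j=0}^r y_j\varphi_j(b)\prod_{i=1}^r\bigl(\varphi_j(b_i)\varphi_i(b_i)^{-1}-1\bigr)
=y_0\varphi_0(b)\prod_{i=1}^r(c_i(b_i)-1).
\end{align*}
So, with probability at least $\delta$, every weight of $y_0$ is trivial on some $c_i(b_i)$.

Start with $B_i=B$. As long as some weight $\nu$ of $y_0$ is nontrivial on all the $c_i(B_i)$, replace each $B_i$ by the kernel of $\nu\circ c_i$ on $B_i$. Consider one such step, and condition on the values at the $c_i(b_i)$ of the weights used earlier. The $b_i$ are then independent and uniform on cosets of the current $B_i$. Hence $\nu$ is trivial on some $c_i(b_i)$ with conditional probability at most
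\[
\theta=1-(1-1/p)^r\le\min\{k/p,\ 1-2^{-k}\}.
\]
If there are $m$ steps, then $\delta\le\theta^m$. This bounds $m$, and it also bounds $p$ unless $m=0$. The final indices are at most $p^{2m}$.
\end{proof}

Let $H$ be a soluble normal subgroup of $G$. The \emph{height} of a $G$-set or $G$-module is the Fitting height of the group induced on it by $H$. A random element $x$ of $G^d$ is \emph{$H$-random} if its distribution is invariant under multiplication by $H^d$ and under simultaneous conjugation by $G$. This property passes to quotients of $G$.

Let $F$ be the free group on $\xi_1,\dots,\xi_d$. A \emph{path of length $k$} is a left translate in $F$ of the set of the $k+1$ prefixes of a reduced word of length $k$. Consider the following statements. In both of them $h$ depends only on $k$ and $\ep$, while $G$, $H$ and the $H$-random tuple $x$ are arbitrary.
\medskip

\noindent$(P_k)$\ {\it For every $\ep>0$ there is $h$ such that, if $\omega,\omega'$ are points of a transitive $G$-set of height at least $h$ and $1\ne s\in F$ has length at most $k$, then $\omega s(x)=\omega'$ with probability at most $\ep$.}
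\medskip

\noindent$(L_k)$\ {\it For every $\ep>0$ there is $h$ with the following property. Let $q$ be a prime and $V$ a finite $\FF_qG$-module whose composition factors all have height at least $h$. Let $T$ be a path of length at most $k$, and let $v_t\in V$, $t\in T$, be not all zero. Then the relation}
\begin{equation}\label{rel}
\sum_{t\in T}v_t\,t(x)=0
\end{equation}
{\it holds with probability at most $\ep$.}
\medskip

Since $(L_0)$ is obvious, the next two propositions prove both statements for all $k$.

\begin{proposition}\label{LP}
$(L_{k-1})$ implies $(P_k)$.
\end{proposition}

\begin{proof}
Let $\beta(h)$ and $\eta(h)$ be the suprema of the probabilities in $(P_k)$ and $(L_{k-1})$, respectively, over all data of height at least $h$. Both functions are nonincreasing, and $\eta(h)\to0$.

Let $\Omega$ be a transitive $G$-set of height at least $h+1\ge2$. We may assume that it is faithful. Take $A$ from Lemma \ref{layer}, and let $M=\operatorname{Hom}(A,\FF_p)$, with action $(\lambda g)(n)=\lambda(gng^{-1})$. All composition factors of $M$, and hence all nonzero orbits in $M$, have height at least $h$. For $\omega\in\Omega$ put
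\[
U(\omega)=\{\lambda\in M\mid\lambda(A_\omega)=0\}.
\]
Then $U(\omega g)=U(\omega)g$. Also $U(\omega)\ne0$, because the stabilizer $A_\omega$ is a proper subgroup of $A$.

Write $s=z_1\cdots z_l$ as a reduced word, and consider the Fox derivative
\[
\Delta=\sum_{z_i=\xi_j}z_1\cdots z_{i-1}-\sum_{z_i=\xi_j^{-1}}z_1\cdots z_i .
\]
Its terms are distinct prefixes of $s$. Both $1$ and $s$ occur only if $s$ begins with $\xi_j$ and ends with $\xi_j^{-1}$, and then $s$ involves another variable. So we can choose $j$ such that $\Delta$ is nonzero and is supported on a path of length at most $k-1$. For each nonzero $\lambda\in M$ we then have $\lambda\Delta(x)=0$ with probability at most $\eta(h)$.

Replace $x_j$ by $nx_j$, where $n\in A$ is uniform and independent of $x$. This preserves the distribution. It changes $s(x)$ to $D(n)s(x)$, where $D(n)\in A$ and $\lambda(D(n))=(\lambda\Delta(x))(n)$ for all $\lambda\in M$. Fix $x$. If $\omega D(n)s(x)=\omega'$, then $U(\omega)s(x)=U(\omega')$, and $D(n)$ lies in a prescribed coset of $A_\omega$. Therefore the proportion of such $n$ is zero unless $U(\omega)s(x)=U(\omega')$, and it is always at most $|U(\omega)\Delta(x)|^{-1}$.

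Fix an integer $m\ge2$. Suppose that $|U(\omega)|\ge m$. Then $U(\omega)$ has a subspace of order at least $m$ which contains at most $m^2$ lines. The map $\Delta(x)$ is injective on this subspace with probability at least $1-m^2\eta(h)$. So $\omega s(x)=\omega'$ has probability at most $1/m+m^2\eta(h)$.

Suppose that $|U(\omega)|=u<m$. If $U(\omega)s(x)=U(\omega')$, then $s(x)$ maps a fixed nonzero vector of $U(\omega)$ to one of the $u-1$ nonzero vectors of $U(\omega')$. This has probability at most $(u-1)\beta(h)$. So $\omega s(x)=\omega'$ has probability at most $(u-1)\beta(h)/u+m\eta(h)$.

Together the two cases give
\[
\beta(h+1)\le\max\{1/m,\ (1-1/m)\beta(h)\}+m^2\eta(h).
\]
The limit $\beta$ of $\beta(h)$ thus satisfies $\beta\le\max\{1/m,(1-1/m)\beta\}$ for all $m$. Hence $\beta=0$.
\end{proof}

\begin{proposition}\label{PL}
$(P_k)$ implies $(L_k)$.
\end{proposition}

\begin{proof}
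Suppose that (\ref{rel}) has probability at least $3\ep$. Pass to a simple quotient of the submodule generated by the $v_t$. Extend scalars to $\overline{\FF}_q$ and project to a simple summand in which the family $(v_t)$ is nonzero. The summands are Galois conjugate, so the height does not change. Thus we may assume that $V$ is a faithful simple $\overline{\FF}_qG$-module. We must bound $h=h(H)$ in terms of $k$ and $\ep$. Note that if $G$ has a nontrivial normal $p$-subgroup, then $p\ne q$ and this subgroup fixes no nonzero vector.

For $t_0\in T$, the map $x\mapsto t_0(x)xt_0(x)^{-1}$ permutes each conjugacy class of tuples. It therefore preserves the distribution of $x$, and it allows us to replace $T$ by $t_0^{-1}T$. So any chosen point of $T$ can be taken to be $1$. The set $T'=T\setminus\{1\}$ then consists of at most $k$ nontrivial words of length at most $k$.

Let $E$ be a normal subgroup of $G$. For $b\in E$, relation (\ref{rel}) for the tuple $bxb^{-1}$ reads
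\begin{equation}\label{relb}
\sum_{t\in T}\bigl(v_t\,t(x)\bigr)\,b^{t(x)}=0.
\end{equation}
Once $E$ is chosen, call $x$ \emph{bad} if (\ref{relb}) holds for at least $2\ep|E|$ elements $b$. Then $x$ is bad with probability at least $\ep$.

Let $\kappa$ be given by Lemma \ref{cube}. Choose $h_0$ so that the probabilities in $(P_k)$ are less than $\ep/(k(k\kappa+1)^2)$ for heights at least $h_0$. Put $L=H^{[h_0+1]}$.
\medskip

\noindent\emph{Case 1: some abelian normal subgroup of $G$ is not centralized by $L$.}
Choose an abelian normal $p$-subgroup not centralized by $L$. As $L\le K=O^p(H^{[h_0]})$, Lemma \ref{minimal} gives an elementary abelian normal subgroup $E=[E,K]\ne1$. Every nontrivial character of $E$ is moved by $K$, so its orbit has height greater than $h_0$. Translate $T$ so that $v_1$ has the largest number of weights among the $v_t$. All these weights are nontrivial.

Suppose that $v_1$ has at most $k\kappa$ weights, and fix one of them, $\lambda$. Relation (\ref{rel}) implies that $\lambda=\lambda't(x)$ for some $t\in T'$ and some weight $\lambda'$ of $v_t$. This has probability less than $\ep$, a contradiction.

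Otherwise fix $k\kappa+1$ weights of $v_1$, and write characters additively. For a bad $x$, apply Lemma \ref{cube} to (\ref{relb}) with $B=C=E$. For each of our weights $\lambda$ there is $t\in T'$ such that $\lambda-\lambda t(x)^{-1}$ lies in the annihilator of $B_t$, which has at most $\kappa$ elements. Two distinct weights $\lambda,\lambda'$ must give the same $t$ and the same element. Then $t(x)$ fixes $\lambda-\lambda'\ne0$. So $x$ is bad with probability less than $\ep$, again a contradiction.
\medskip

\noindent\emph{Case 2: $L$ centralizes every abelian normal subgroup of $G$.}
We assume that $h$ is large, in particular $h\ge h_0+3$. Take $A\le K\le L$ from Lemma \ref{layer}, and take $E\le A$ as in Lemma \ref{minimal}. Then $E$ is nonabelian, $L$ centralizes $Z=Z(E)$, and the simple module $\bar E=E/Z$ has height at least $h-1$.

Translate $T$ so that $v_1\ne0$. Choose a homogeneous component $W$ of $V|_E$ in which $v_1$ has a nonzero projection $v$. Let $\varphi\colon E\to GL(W)$ be the representation. The centre of $\varphi(E)$ is scalar, and $\varphi(E)$ is nonabelian because $E'$ fixes no nonzero vector. So $S=\varphi(E)/Z(\varphi(E))$ is a nonzero quotient of $\bar E$, on which commutation defines a nondegenerate alternating form $\langle\ ,\ \rangle$. Since $L$ centralizes $Z$, the dual $S^*$ is an $L$-submodule of $\bar E^*$. Put
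\[
\varphi_t(b)=\varphi(b^{t(x)}),\qquad c_t(b)=\varphi(b)\varphi_t(b)^{-1},
\]
and let $\bar\varphi_t,\bar c_t\colon\bar E\to S$ be the induced linear maps. The transpose of $\bar c_t$ is the restriction of $1-t(x)^{-1}$ to $S^*$.
\medskip

\noindent\emph{Step 1. Given $n\ge1$, if $h$ is large enough, then with probability greater than $1-\ep$ all the $\bar c_t$, $t\in T'$, have rank greater than $n$.}

Fix a simple $L$-submodule $Y$ of $S^*$. By Clifford's theorem, $L$ induces on $Y$ a group of Fitting height at least $h-h_0-2$. By Zassenhaus's theorem we may assume that $\dim Y>n$. Let $M$ be the normal subgroup of $L$ generated by the elements $l$ for which $l-1$ has rank at most $2n$ on $Y$. The group $M$ acts completely reducibly on $Y\otimes\overline{\FF}_p$, with summands of dimension at most $8n$ by Lemma \ref{rank}. So it induces on $Y$ a group of $n$-bounded derived length. Hence $h(L/M)$ tends to infinity with $h$.

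The central quotient of $L/M$ acts faithfully on the union of the conjugacy classes of $L/M$. We can therefore fix a coset $lM$ whose orbit under conjugation by $G$ has height at least $h(L/M)-1$.

Suppose that $\bar c_t$ has rank at most $n$. Then $t(x)$ fixes a nonzero vector of $Y$, so it stabilizes $Y$, and $t(x)-1$ has rank at most $n$ on $Y$. Consequently $t(x)$ normalizes $M$ and $[L,t(x)]\le M$. Thus $t(x)$ fixes the coset $lM$. Step 1 now follows from $(P_k)$.
\medskip

\noindent\emph{Step 2. The prime $p$ is bounded, and bad tuples yield annihilating families.}

Call a subspace $\bar B\le\bar E$ \emph{isotropic for $x$} if all the forms $\langle\bar\varphi_t(\cdot),\bar\varphi_{t'}(\cdot)\rangle$, $t,t'\in T$, vanish on it. Put $a=(k+1)^2$ and $f(m)=m+2am^2+a$. By Lemma \ref{warning}, given at most $a$ linear maps on $\bar E$ of rank at least $f(m)$, there is an isotropic subspace on which they all have rank at least $m$.

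Let $x$ be bad, let $\bar B$ be isotropic for $x$, and let $B$ be its preimage in $E$. The groups $\varphi_t(B)$ generate an abelian group $C$ of exponent dividing $p^2$. For at least $\ep|E|$ elements $b_0$, relation (\ref{relb}) holds on at least $\ep|B|$ elements of $b_0B$. Project this relation to $W$ and apply Lemma \ref{cube}. For each such $b_0$ we get subgroups $B_t\le B$, $t\in T'$, of index at most $\kappa$, such that
\begin{equation}\label{wts}
\text{every weight of }v\varphi(b_0)\text{ on }C\text{ is trivial on some }c_t(B_t).
\end{equation}

By Step 1 we can choose a bad $x$ and $\bar B$ with $\bar c_t(\bar B)\ne0$ for all $t\in T'$. Suppose that $p>\kappa$, so that $B_t=B$. Fix a weight $\nu$ of $v$ on $C$. Then $c\mapsto\nu(\varphi(b_0)c\varphi(b_0)^{-1})$ is a weight of $v\varphi(b_0)$. For a nonscalar $c$, its value is $1$ for a proportion at most $1/p$ of the elements $b_0\in E$. So (\ref{wts}) gives $\ep\le k/p$. In all cases $p\le\max\{\kappa,k/\ep\}$.

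Call a family $(C_t)_{t\in T'}$ of subgroups of $\varphi(E)$ \emph{annihilating} if it generates an abelian group and every weight of $v$ on that group is trivial on some $C_t$. Conjugating (\ref{wts}) by $\varphi(b_0)$, we see that every bad $x$ and every $\bar B$ isotropic for $x$ yield an annihilating family. The image $\bar C_t$ of $C_t$ in $S$ has codimension at most $m_0=\lceil\log_2\kappa\rceil$ in $\bar c_t(\bar B)$.
\medskip

\noindent\emph{Step 3. The contradiction.}

Put $D=f(2k+m_0)$. Step 1 with $n=f(D+m_0)$, followed by Step 2, gives an annihilating family $(C_t)$ with $\dim\bar C_t\ge D$ for all $t$. Fix this family, and fix subspaces $Y_t\le\bar C_t$ of dimension $D$. The functionals $\langle\cdot,y\rangle$, where $0\ne y\in\bigcup_t Y_t$, form a set of boundedly many nonzero elements of $\bar E^*$, since $p$ is bounded.

If $h$ is large, then $(P_k)$ provides a bad tuple $x'$ such that none of these functionals is fixed by any $t'(x')$, $t'\in T'$. For this tuple, each of the maps
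\[
\bar E\to Y_t^*,\qquad e\mapsto\langle\bar c_{t'}(e),\cdot\rangle\qquad(t,t'\in T')
\]
has rank $D$. Choose a subspace isotropic for $x'$ on which they all have rank at least $2k+m_0$. It yields a second annihilating family $(C'_t)$ such that the pairing between $\bar C_t$ and $\bar C'_{t'}$ has rank at least $2k$ for all $t,t'$.

Choose $g_t\in C'_t$ independently and uniformly. As the second family is annihilating,
\begin{equation}\label{zero}
v\prod_{t\in T'}(g_t-1)=0.
\end{equation}
Now take weights with respect to the group generated by the first family, and fix a weight $\nu$ of $v$. For $\emptyset\ne J\subseteq T'$, the element $\prod_{t\in J}g_t$ multiplies all weights by a character $\chi_J$, given by commutation. For each $t$, the character $\nu\chi_J^{-1}$ is trivial on $C_t$ with probability at most $p^{-2k}$.

Since $k2^kp^{-2k}<1$, we can choose the $g_t$ so that no $\nu\chi_J^{-1}$ is trivial on any $C_t$. Then no $\nu\chi_J^{-1}$ is a weight of $v$. The $\nu$-component of the left side of (\ref{zero}) is therefore, up to sign, the $\nu$-component of $v$, which is nonzero. This contradiction bounds $h$.
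\end{proof}

We can now allow $H$ to be nonsoluble. Recall that its nonsoluble length $\lambda(H)$ is the least number of nonsoluble factors in a normal series with soluble or semisimple factors. It is attained by the series obtained by taking soluble radicals and socles alternately.

\begin{proposition}\label{finite}
Let $u$ be a nontrivial word and $H$ a normal subgroup of a finite group $G$. If $u(a_1H,\dots,a_dH)=1$ for some $a_i\in G$, then $H$ has a characteristic series of $u$-bounded length with nilpotent or semisimple factors.
\end{proposition}

\begin{proof}
Let $H$ be soluble. A uniform element of $a_1H\times\dots\times a_dH$, conjugated by an independent uniform element of $G$, is an $H$-random tuple $x$ with $u(x)=1$. Applying $(P_k)$ to the regular $G$-set, with $k$ the length of $u$, we obtain $h(H)\le h_u$ for some $h_u$ depending only on $u$.

For general $H$, the same bound holds for each soluble factor of a characteristic series. It remains to bound $\lambda(H)$. We claim that if $\lambda(H)\ge n\ge1$, then $G=HG_1$ for a subgroup $G_1$ having a soluble normal subgroup $S\le H$ with $h(S)\ge n$. The $a_i$ can then be chosen in $G_1$, and the soluble case gives $n\le h_u$.

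We prove the claim by induction on $n$. We may factor out the soluble radical of $H$. Let $M$ be the socle of $H$, and let $K$ be the kernel of the action of $H$ on the simple factors of $M$. By Schreier's conjecture, $K/M$ is soluble. If $n=1$, take for $S$ a nontrivial Sylow subgroup of $M$ and for $G_1$ its normalizer.

Let $n\ge2$. Induction in $G/K$ gives $K\le S\trianglelefteq G_1$ with $G=HG_1$ and $S\le H$, where $S/K$ is soluble of Fitting height at least $n-1$. Some element of $(S/K)^{[n-2]}$ of prime order $q$ moves a simple factor $T$ of $M$. Choose a prime $p\ne q$ dividing $|T|$ and a Sylow $p$-subgroup $P$ of $M$. By the Frattini argument there is a subgroup $G_2$ minimal subject to $P\le G_2\le N_{G_1}(P)$ and $G_1=MG_2$. Then $(G_2\cap M)/P\le\Phi(G_2/P)$. Hence $S_2=S\cap G_2$ is soluble. It contains $P$ and maps onto $S/K$.

If $h(S_2)<n$, then $S_2^{[n-2]}$ is nilpotent, so its Sylow $q$-subgroup centralizes $P$. But this Sylow subgroup moves $T$, while $P\cap T\ne1$. So $h(S_2)\ge n$, and the pair $G_2,S_2$ proves the claim.
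\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{E}]
Let $u(a_1H,\dots,a_dH)=1$ with $H$ open and normal. Starting from $H$, take alternately the residual for nilpotent groups and the residual for semisimple groups. This series commutes with passage to finite quotients of $G$. By Proposition \ref{finite} it reaches $1$ after finitely many steps. An inverse limit of finite semisimple groups is semisimple \cite{Wi}. Finally, add a chief series of $G/H$ at the top.
\end{proof}

From now on $w$ is a multilinear commutator word. We fix $k\ge1$ such that every $\delta_k$-value is a $w$-value \cite[Lemma 4.1]{S2}. Conjugates of $\delta_k$-values are $\delta_k$-values, and so are commutators of two $\delta_k$-values. We shall use the following result several times.

\begin{lemma}[{\cite[Theorem 3]{DMS}}]\label{vs}
If all $w$-values of a virtually soluble profinite group $G$ have finite order, then $w(G)$ is locally finite and has finite exponent.
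\end{lemma}

\begin{lemma}\label{series}
If all $\delta_k$-values of a profinite group $G$ have finite order, then $G$ satisfies a coset identity. Moreover, $G$ has a finite normal series in which every factor is abelian, or has finite exponent, or is a pro-$p$ group for some prime $p$.
\end{lemma}

\begin{proof}
The closed sets defined by the equations $\delta_k^n=1$, $n\ge1$, cover $G^{2^k}$. By Baire's theorem one of them has nonempty interior, which gives a coset identity.

Take the series of Theorem \ref{E}. Each factor is a Cartesian product of groups $Q_i$, which are its Sylow subgroups or its simple factors. For some $n$, all but finitely many $Q_i$ satisfy the law $\delta_k^n=1$. Otherwise we could assemble, coordinate by coordinate, a $\delta_k$-value of infinite order.

In the pronilpotent case, all but finitely many $Q_i$ therefore have derived length at most $k$, and the factor can be refined as required. In the semisimple case the factor has finite exponent, since only finitely many nonabelian finite simple groups satisfy a given nontrivial law \cite{Jo}.
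\end{proof}

Let $\Sigma$ denote either of two properties of a profinite group: having finite exponent, or having order divisible by only finitely many primes. Both pass to subgroups, quotients and extensions. Moreover, if $W/Z(W)$ has $\Sigma$, then so has $W'$. This follows from Mann's theorem \cite{Ma} for the first property and from Schur's theorem for the second.

\begin{lemma}\label{sigma}
Let $G$ be a profinite group with a finite normal series in which every factor is abelian or has $\Sigma$. If all $w$-values have finite order, then $W=w(G)$ has $\Sigma$.
\end{lemma}

\begin{proof}
Let $N$ be the last nontrivial term of the series. By induction on the length, $WN/N$ has $\Sigma$, so we may assume that $N$ is abelian. We are free to factor out normal subgroups having $\Sigma$.

Let $b$ be a $\delta_k$-value, of order $m$. The elements $[n,b,\dots,b]$, with $n\in N$ and $b$ repeated $k$ times, are $\delta_k$-values. They form a periodic abelian profinite group, which has finite exponent. In the ring $\ZZ\langle b\rangle$, the element $m^{k-1}(b-1)$ is a multiple of $(b-1)^k$. Hence $[N,b]$ has finite exponent.

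By Baire's theorem there are an integer $e$, an open normal subgroup $U$ and elements $a_i$ such that $[N,b]^e=1$ for all $b\in\delta_k(a_1U,\dots,a_{2^k}U)$. After factoring out $\{n\in N\mid n^e=1\}$, all these $b$ centralize $N$. A normal subgroup on whose cosets $\delta_k$ vanishes in this way is soluble \cite[Lemma 2.2]{AS}. So $\bar G=G/C_G(N)$ is virtually soluble, and so is $S=N\rtimes\bar G$.

The $w$-values of $S$ have finite order. Indeed, for $n_i\in N$ and $y_i\in G$ write
\[
w(n_1y_1,n_2y_2,\dots)=n\,w(y),\qquad n\in N.
\]
The corresponding value in $S$ is $n\,w(\bar y)$, with the same $n$. If $w(y)^m=(n\,w(y))^m=1$ in $G$, then $(n\,w(\bar y))^m=1$ in $S$.

By Lemma \ref{vs}, $w(S)$ has finite exponent. It contains $[N,W]$, which we may therefore factor out. Now $W\cap N\le Z(W)$, so $W/Z(W)$ and $W'$ have $\Sigma$. Since $G/W'$ is soluble, Lemma \ref{vs} shows that $W/W'$ has finite exponent.
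\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The assertion about primes follows from Lemmas \ref{series} and \ref{sigma}.

Let $\Gamma$ be an abstract subgroup generated by finitely many $\delta_k$-values, and let $K$ be its closure. We show that $K$ is finite. The group $\Gamma/\Gamma'$ is finite, so $\Gamma'$ is finitely generated. As $\Gamma'$ is generated by $\delta_k$-values, finitely many of them suffice. Repeating this argument, we see that $K^{(k)}$ is open in $K$. In a virtually soluble quotient of $K$, the image of $K^{(k)}$ is finitely generated, and it is locally finite by Lemma \ref{vs}. Thus
\begin{equation}\label{star}
\text{every virtually soluble quotient of }K\text{ is finite.}
\end{equation}

Let $K=K_0\ge K_1\ge\dots$ be the series of Lemma \ref{series} for $K$. Assuming that $K_i$ is open, we prove that the finitely generated group $N=K_i/K_{i+1}$ is finite. If $N$ has finite exponent, this follows from \cite{Z1}. If $N$ is abelian, it follows from (\ref{star}).

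Let $N$ be a pro-$p$ group. By (\ref{star}), $P=N^{(k)}$ is open in $N$. So $P$ is a finitely generated pro-$p$ group, and it is generated by finitely many $\delta_k$-values. We use the standard Lie argument, as in \cite{S2,S3}. Let $L_p(P)$ be the Lie algebra generated by the first factor of the Zassenhaus filtration of $P$. All commutators in our generators have finite order, so the corresponding Lie commutators are ad-nilpotent \cite{La}. Since $P$ satisfies a coset identity, $L_p(P)$ satisfies a polynomial identity \cite[Theorem 1]{WZ}.

By Zelmanov's theorem \cite{Z2}, a finitely generated Lie algebra with these two properties is nilpotent. Hence $P$ is $p$-adic analytic \cite{La} and has a torsion-free open subgroup. All $\delta_k$-values of that subgroup are trivial, so $K/K_{i+1}$ is virtually soluble. It is finite by (\ref{star}).

Thus $K$ is finite, and the abstract subgroup $D$ generated by all $\delta_k$-values is locally finite. The abstract group $G/D$ is soluble and its $w$-values have finite order. They therefore generate a locally finite subgroup \cite[Lemma 4.2]{S2}. As local finiteness is closed under extensions, the theorem follows.
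\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The conditions are necessary because $G/w(G)$ is soluble. Conversely, each pro-$p$ factor in Lemma \ref{series} is a section of a Sylow subgroup, so it belongs to $\cS$. A group in $\cS$ has a characteristic series of the defining kind, obtained by taking derived subgroups and power subgroups in the appropriate order. Hence $G$ has a finite normal series whose factors are abelian or of finite exponent, and Lemma \ref{sigma} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By \cite{PY}, periodic profinite groups have finite exponent and so lie in $\cS$. The class $\cS$ contains the finite groups and is closed under subgroups, quotients and extensions. In case (1), every Sylow subgroup $P$ therefore lies in $\cS$.

For case (2) we use the main theorem of \cite{DMS2}. It says that if a class is closed under subgroups, quotients and finite products of normal subgroups, and the $w$-values of $P$ are covered by countably many cosets of subgroups in the class, then $w(P)$ has an open subgroup in the class. So again $P\in\cS$. In both cases Theorem \ref{B} shows that $w(G)$ has finite exponent, and it is locally finite by \cite{Z1}.

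In case (3), the abstract subgroup generated by the $\gamma_k$-values is closed \cite{NS}. It is locally finite by Theorem \ref{A} and has finite exponent by \cite{PY}.
\end{proof}

\begin{example}
Theorem \ref{A} and Corollary \ref{D} fail for general words, even in virtually abelian groups. The group $Q=SL_2(5)$ is a subgroup of the multiplicative group of the real quaternions. So it acts fixed-point-freely on a nonzero free abelian group $V$ of finite rank. In $G=V\rtimes Q$, every element outside $V$ has order dividing $60$.

Let $F$ be free of rank two, and let $R_1,\dots,R_n$ be all its normal subgroups with quotient $A_5$. Since $F/\bigcap R_i\cong A_5^n$ is perfect, there is a word $u\in F^{(4)}$ lying in no $R_i$. If two elements of $G$ generate its quotient $A_5$, then the value of $u$ on them lies outside $V$. Otherwise they generate a group of derived length at most $4$, and the value is $1$.

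Thus $u^{60}=1$ is a law of $G$. However, $u(G)$ contains an element $g\notin V$, and hence the nontrivial torsion-free group $[V,g]$. The same holds in the profinite group $(V\otimes\ZZ_p)\rtimes Q$.
\end{example}

\begin{example}
It was conjectured in \cite{DMS} that if the $w$-values are covered by countably many subgroups of exponent dividing $e$, then $w(G)$ has an open subgroup of exponent dividing $e$. The analogous conjecture was made for subgroups of rank at most $r$; both are listed as problems in \cite{AS2}. They fail already for $w=[x,y]$ and finite coverings.

Let $Q=C_2^3$, with nontrivial characters $\chi_1,\dots,\chi_7$. Any two elements of $Q$ lie in the kernel of some $\chi_i$. Let $G=\ZZ_3^7\rtimes Q$, where $Q$ acts on the $i$th coordinate by $\chi_i$. Every commutator lies in one of the seven coordinate hyperplanes, which have rank $6$. But every open subgroup of $G'=\ZZ_3^7$ has rank $7$.

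Next let $U$ be the group of upper unitriangular $8\times8$ matrices over $\FF_7[[t]]$. Let $G=U\rtimes Q$, where $Q$ acts by diagonal matrices whose consecutive entries have ratios $\chi_1,\dots,\chi_7$. Then $G'=U$. If $\chi_i$ is trivial on the images of $x$ and $y$ in $Q$, then the $(i,i+1)$ entry of $[x,y]$ is zero. For $g\in U$, we have $g^7=1$ exactly when the product of the seven entries just above the diagonal is zero. So the commutators are covered by seven subgroups of exponent $7$, while every open subgroup of $G'$ has exponent $49$.
\end{example}

\end{document}
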